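# A maximum-principle proof of the Martinez–Sordoni theorem on predissociation widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Sordoni proved that highly excited predissociation resonances satisfy $h\log|\operatorname{Im}\rho|\to-2S_0$, where $S_0$ is the Agmon width of the barrier. We give a shorter proof that uses no analytic microlocal calculus. The decay rate of the resonant state obeys a comparison principle, and two explicit barriers carry a strict inequality along a minimal geodesic to the well. Crossings of the potentials are treated with the maximum principle and Cauchy's inequalities.

## 1. Introduction

### 1.1. The theorem

On $\mathbb R^n$, let
$$P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j,\qquad W=r_0(x)+h\,r_1(x)\cdot\nabla .$$
We use the setting of [MS], and refer to the numbering of its arXiv version.

**(A1)** $V_1,V_2$ are real, smooth and bounded. The *well* $U=\{V_1\le0\}$ is compact and connected, $\nabla V_1\ne0$ on $\partial U$, and $\liminf_\infty V_1>0$. The potential $V_2$ is positive on $U$ and has a negative limit at infinity. Every trajectory of $p_2=|\xi|^2+V_2$ at energy $0$ goes to infinity.

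**(A2)** $V_1,V_2,r_0,r_1$ extend to bounded holomorphic functions near a sector $\{|\operatorname{Im}x|\le\delta|\operatorname{Re}x|\}$. In this sector $V_2$ tends to its limit, and $\operatorname{Re}V_1$ stays away from $0$ outside a compact set.

The *island* $I$ is the component of $\{V_2>0\}$ containing $U$. The *sea* is $\mathcal M=\mathbb R^n\setminus I$, and the *crest* is $\{V_1=V_2\}$. Non-trapping gives $\nabla V_2\neq0$ on $\partial I$. Let $V=\min(V_1,V_2)$, let $d$ be the distance of the metric $V_+dx^2$, and put
$$\varphi=d(U,\cdot),\qquad S_0=d(U,\mathcal M).$$
Let $G$ be the set of minimal geodesics from $U$ to $\mathcal M$ that meet $U\cup\mathcal M$ only at their endpoints. We orient them towards the sea.

Resonances are the eigenvalues of the operator $P_\theta$ obtained from $P$ by a distortion $x\mapsto x+i\theta F(x)$, where $F=0$ on a large ball and $F(x)=x$ near infinity. Let $\widetilde P$ be $P$ with $V_2$ replaced by a potential that has positive infimum and equals $V_2$ outside a small neighbourhood of $\mathcal M$.

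**(A3)** $E(h)\to0$ is a simple eigenvalue of $\widetilde P$, with normalized eigenfunction $u_0$. For every $\varepsilon>0$, its distance to the rest of the spectrum is at least $C_\varepsilon^{-1}e^{-\varepsilon/h}$.

As in [MS], $\rho(h)$ denotes the resonance such that
$$\rho-E(h)=O(e^{-(2S_0-\varepsilon)/h})\quad\text{for every }\varepsilon>0.\tag{1}$$

Call $\gamma\in G$ *admissible* if the following two conditions hold.

- It meets the crest at finitely many points $x^{(1)},\dots,x^{(N)}$, numbered from the sea. At each of them $\nabla V_1\ne\nabla V_2$ and the intersection is transversal.
- At $(x^{(j)},i\nabla\varphi(x^{(j)}))$, the principal symbol of $W^*$ (for odd $j$) or of $W$ (for even $j$) is nonzero.

Call a point *charged* if, for each neighbourhood $\mathcal W$ of it and each $\varepsilon>0$, we have $\|u_0\|_{L^2(\mathcal W)}\ge e^{-\varepsilon/h}$ for all small $h$. Assumptions 4–6 of [MS] ask for an admissible geodesic with a charged initial point.

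**Theorem 1** ([MS, Theorem 3.4]). *Assume (A1)–(A3), and that some admissible geodesic has a charged initial point. Then*
$$\lim_{h\to0}h\log|\operatorname{Im}\rho(h)|=-2S_0 .$$

*On the quantifiers.* In [MS], "$y_0$ is charged" is written as "$(y_0,0)$ lies in the microsupport". This membership is used there uniformly in $h$: Remark 3.2 identifies it with a lower bound for all small $h$, and the proof contradicts it along an arbitrary sequence. We follow this convention. The parameter $h$ may range over any set accumulating at $0$. So if $y_0$ is charged only along some sequence, the limit holds along that sequence.

### 1.2. Previous work and what is new

The framework and the upper bound on the width go back to Helffer–Sjöstrand [HS] and Klein [K]. Sharp lower bounds were proved by Grigis–Martinez [GM] at the bottom of the well, and by Ashida [A] for $n=1$. Highly excited scalar problems were treated by Martinez [M] and Dalla Venezia–Martinez [DM]. The only proof of Theorem 1 that I know is the one in [MS].

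What is new here is the proof. Each of the four stages of [MS] is replaced.

| Stage | In [MS] | Here |
|---|---|---|
| Sea and its boundary | Microsupport of outgoing states, factorization in Sjöstrand spaces, a matrix Carleman estimate | One defect measure (§3) |
| Barrier | Hanges' propagation theorem | One comparison function (§4) |
| Well | Analytic WKB solutions continued around caustics, an FBI transform, propagation in the well | One comparison function (§5) |
| Crest | Pettersson's phases, an adapted FBI transform, pseudodifferential operators in the complex domain | Rescaling, the maximum principle, Cauchy's inequalities (§§6–7) |

No lemma of [MS], [M] or [DM] is used. The Agmon bound for the resonant state is also proved here.

Several ideas are borrowed. The comparison principle is a form of Hörmander's condition for Carleman weights. We apply it to a relaxed limit, as in viscosity theory, with barriers in the style of Hopf's lemma. The use of a linear weight to beat a loss $\nu^{3/2}$ at $\partial I$ comes from [DM]. Shifted Airy weights were used by Toth–Wu [TW] to prove reverse Agmon estimates with a non-sharp constant. Defect measures were used for non-trapping estimates by Burq [B]. Lemma 9 is a Wiman–Valiron type argument. The norms of §7 are modelled on Nelson's analytic vectors [N], and a version of the model system there appears as motivation in [MS, §7.2].

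### 1.3. Standard facts

Besides elliptic estimates and the basic $C^\infty$ semiclassical calculus, we use three facts. We write $D=-i\partial$.

**(F1)** Resonances near the real axis, and resonant states in the undistorted region, do not depend on the distortion [Hu, HM].

**(F2)** A bounded sequence $w$ in $H^2_h$ has a subsequence with a defect measure $\mu\ge0$ [Z, Chapter 5]. This means that $\langle\operatorname{Op}_h(b)w,w\rangle\to\int b\,d\mu$ for symbols $b$ of order at most $2$ with compact support in $x$. If $\operatorname{Op}_h(p)w\to0$, then $\mu$ is carried by $\{p=0\}$. If no mass escapes to $|x|=\infty$, then $\mu$ has total mass $\lim\|w\|^2$.

**(F3)** A solution of a second-order elliptic system with analytic coefficients on a small real ball $B(x,r)$ extends holomorphically to $\{|z-x|\le r/C\}$. There it is bounded by $C$ times its supremum on $B(x,r)$. The constant depends only on the ellipticity and on analytic bounds for the coefficients [MN].

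## 2. The decay rate and its comparison principle

Let $-4\lambda$ be the limit of $V_2$. By (F1) we may take $F(x)=f(x)x$ with $f=f_0(|x|/R)$. Here $f_0$ is smooth and nondecreasing, vanishes exactly on $[0,1]$, and equals $1$ on $[2,\infty)$. The Jacobian $F'$ is symmetric and $F'\ge f$. With $J=1+i\theta F'$, the diagonal entries of $P_\theta$ are
$$P_{j,\theta}=hD\cdot J^{-2}hD+V_{j,\theta}+hL,\qquad V_{j,\theta}=V_j(x+i\theta F),$$
where $L$ is a first-order semiclassical operator with coefficients supported in $R\le|x|\le2R$.

By Cauchy's inequalities, $x\cdot\nabla V_2\to0$ in a smaller sector. We can therefore fix $R$ large, with $\bar I\subset B(0,R/2)$, and then $\theta$ small, so that for $|x|\ge R$
$$\begin{gathered}\tfrac12\le\operatorname{Re}J^{-2}\le1,\qquad \operatorname{Im}J^{-2}\le-\theta F',\qquad \operatorname{Re}V_{1,\theta}\ge C^{-1},\\ \operatorname{Re}V_{2,\theta}\le-3\lambda,\qquad |V_{2,\theta}-V_2|\le\lambda\theta f .\end{gathered}\tag{2}$$

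From now on $h\to0$ along a sequence on which, for some $\kappa>0$,
$$P_\theta u=\rho u,\qquad\|u\|_{L^2(\mathbb R^n)}=1,\qquad\rho\to0,\qquad|\operatorname{Im}\rho|\le e^{-2(S_0+\kappa)/h}.\tag{3}$$
For $|x|<R$ define the *decay rate*
$$\Phi(x)=\liminf_{h\to0,\ x'\to x}\big(-h\log|u(x')|\big)\in[0,\infty].$$
It is lower semicontinuous. Let $\psi$ be continuous. By interior elliptic estimates, $\Phi>\psi$ on a compact set if and only if $e^{\psi/h}u$ is exponentially small in $L^2$ near that set. Each $e^{\psi/h}\partial^\beta u$ is then exponentially small there too.

**Theorem 2.** *Assume (A1), (A2) and (3). Then:*

(a) *$\Phi\ge\varphi$ on $\bar I$, $\Phi>S_0$ on $\partial I$, and $\|u\|_{L^2(\mathcal M)}$ is exponentially small;*

(b) *$\Phi>\varphi$ on every admissible geodesic, endpoints included.*

*Proof of Theorem 1 from Theorem 2.* Since $E$ is real, (1) gives $\limsup h\log|\operatorname{Im}\rho|\le-2S_0$. If Theorem 1 fails, (3) therefore holds along some sequence.

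Take $\chi\in C_c^\infty(I)$ equal to $1$ near $U$ and supported where $\widetilde P=P$. By (a) and (1), both $u-\chi u$ and $(\widetilde P-E)\chi u$ are exponentially small. By (A3) and the spectral theorem, $u$ is exponentially close to $c_hu_0$, with $|c_h|\to1$.

By (b), $u$, and hence $u_0$, is exponentially small near the initial point of each admissible geodesic. So none of these points is charged, a contradiction. The argument is the same if "charged" is defined with the resonant state normalized on $I$. ∎

For a real function $\psi$, put $q_j=|\nabla\psi|^2-V_j$. Gradients and Hessians are always Euclidean. We have
$$e^{\psi/h}(P_j-\operatorname{Re}\rho)e^{-\psi/h}=A+iB,$$
where $A=-h^2\Delta-q_j-\operatorname{Re}\rho$ and $B=\nabla\psi\cdot hD+hD\cdot\nabla\psi$.

**Lemma 3.** *Let $w$ be bounded in $H^2_h$, with defect measure $\mu$. Let $X$ be a smooth, real, compactly supported vector field, and put $Y=\frac12(X\cdot hD+hD\cdot X)$. Suppose that $\nabla\psi=kX$ near $\operatorname{supp}w$, with $k\ge0$ smooth, and that $\langle(A+iB)w,Yw\rangle=o(h)$. Then*
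$$\int\big(2X'\xi\cdot\xi+X\cdot\nabla q_j\big)\,d\mu\le0 .$$

*Proof.* Since $Bw=(kY+Yk)w$,
$$\operatorname{Im}\langle(A+iB)w,Yw\rangle=\tfrac i2\langle[A,Y]w,w\rangle+2\langle kYw,Yw\rangle+\tfrac12\langle[Y,[Y,k]]w,w\rangle .$$
The first term is $h/2$ times the integral, up to $o(h)$. The second is nonnegative, and the third is $O(h^2)$. ∎

**Lemma 4 (comparison).** *Let $K\subset I$ be compact. Let $\psi$ be continuous on $K$ and smooth in its interior. Suppose that at interior points, for $j=1,2$,*
$$2\psi''(\xi,\xi)+\nabla\psi\cdot\nabla q_j>0\quad\text{whenever}\quad\xi\cdot\nabla\psi=0,\ \ |\xi|^2=q_j .\tag{4}$$
*If $\Phi\ge\psi$ on $\partial K$, then $\Phi\ge\psi$ on $K$.*

*Proof.* Otherwise $\Phi-\psi$ has a finite minimum at an interior point $x_0$. Subtracting $|x-x_0|^4$ from $\psi$ makes the minimum strict and preserves (4) at $x_0$.

Let $\chi$ be a cutoff equal to $1$ near $x_0$, and let $v$ be $\chi e^{\psi/h}u$ normalized in $L^2$. Pass to a subsequence realizing $\Phi(x_0)$. Then $v$ and its derivatives are exponentially small away from $x_0$. Hence $e^{\psi/h}(P-\rho)e^{-\psi/h}v$ is exponentially small, and $v$ is bounded in $H^2_h$.

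Along a further subsequence, one component $w=v_j$ has norm at least $1/2$. It satisfies $(A+iB)w=O(h)$. Its defect measure is nonzero and is carried by
$$\{x=x_0,\ \xi\cdot\nabla\psi=0,\ |\xi|^2=q_j\}.$$
Take $X=\nabla\psi$ near $\operatorname{supp}\chi$. Then $\|Yw\|\to0$, so Lemma 3 applies and contradicts (4). ∎

## 3. The sea: proof of Theorem 2(a)

Put $\tau=-V_2$, and let $\mathcal C_\delta$ be the collar $\{|\tau|\le\delta\}$ around $\partial I$.

**Lemma 5.** *For small $\delta$, no trajectory in $\{p_2=0\}$ leaves $\mathcal C_\delta$ and later returns to it.*

*Proof.* Suppose there are such excursions for $\delta_k\to0$, of durations $T_k$. Since $|\xi|^2=\tau$, we may assume that their initial points converge to a point $(x,0)$.

On the energy surface over a fixed small collar, $H_{p_2}^2\tau=4\tau''(\xi,\xi)+2|\nabla\tau|^2>0$. By convexity the excursions must leave that collar, so $T_k$ is bounded below. The trajectory of $(x,0)$ escapes, and $H_{p_2}^2|x|^2=8|\xi|^2-4x\cdot\nabla V_2>0$ for large $|x|$. So $T_k$ is bounded above.

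In the limit we obtain a trajectory on which $\xi$ vanishes at two different times. By time reversal it is periodic, contrary to (A1). ∎

**Step 1: an Agmon estimate.** Let $m=\min(S_0,\min_{\partial I}\Phi)$. We claim that
$$\Phi\ge\min(\varphi,m)\quad\text{on }\bar I.\tag{5}$$
Let $\psi=(1-\varepsilon)\min(\varphi,m)-\varepsilon$. Then $\Phi>\psi$ near $U\cup\partial I$. Choose $\chi\in C_c^\infty(I\setminus U)$ equal to $1$ near the compact set $\bar I\cap\{\Phi\le\psi\}$. For $v=\chi e^{\psi/h}u$, integration by parts gives
$$\operatorname{Re}\langle e^{\psi/h}[P,\chi]u,v\rangle=\sum_j\int\big(|h\nabla v_j|^2-q_j|v_j|^2\big)+o(1)\|v\|_{H^1_h}^2 .$$
On $\operatorname{supp}\chi$ we have $-q_j\ge\varepsilon V>0$ almost everywhere. Since $e^{\psi/h}[P,\chi]u$ is exponentially small, so is $v$. Letting $\varepsilon\to0$ proves (5).

**Step 2: a weight.** Choose $\delta$, then $\alpha$, then $\nu$ sufficiently small. Let $g$ be smooth and nondecreasing, with $g(\tau)=\tau$ for $\tau\le0$ and $g$ constant for $\tau\ge\delta$. Now put $\psi=\alpha g(\tau)$ on $\mathcal C_{2\delta}$, and extend it to the rest of the sea by the constant $\psi_\infty=\alpha g(\delta)\le\kappa/2$.

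Let $\chi$ equal $1$ on $\mathcal M\cup\mathcal C_\nu$ and be supported in $\mathcal M\cup\mathcal C_{2\nu}$. On $\mathcal C_{2\nu}$ we have $d(\cdot,\mathcal M)\le C\nu^{3/2}$. So (5) gives
$$\Phi-\psi\ge m-C\nu^{3/2}+\alpha\nu>m\quad\text{on }\operatorname{supp}\nabla\chi.\tag{6}$$
It suffices to prove that
$$N:=\|\chi e^{\psi/h}u\|=O(e^{-(m+\varepsilon)/h})\quad\text{for some }\varepsilon>0.\tag{7}$$
Indeed, (7) gives $\Phi>m$ on $\partial I$. Hence $m=S_0$, and (a) follows from (5) and (7).

Suppose instead that $N\ge e^{-(m+o(1))/h}$ along a subsequence, and let $v=\chi e^{\psi/h}u/N$. By (6), $e^{\psi/h}(P_\theta-\rho)e^{-\psi/h}v$ is exponentially small. In particular $v$ is bounded in $H^2_h$.

The first diagonal entry is coercive on $\operatorname{supp}\chi$, because $\operatorname{Re}V_{1,\theta}-|\nabla\psi|^2\ge C^{-1}$ there. So $\|v_1\|_{H^1_h}=O(h)$, and $w=v_2$ satisfies
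$$e^{\psi/h}(P_{2,\theta}-\rho)e^{-\psi/h}w=O(h^2),\qquad\|w\|\to1.\tag{8}$$

Let $|x|>R$. By (2), the symbol of $P_{2,\theta}$ has real part at most $-\lambda$ if $|\xi|^2\le2\lambda$, and imaginary part at most $-\theta f|\xi|^2/2$ otherwise. It is thus elliptic, uniformly so for $|x|\ge2R$. Consequently a defect measure $\mu$ of $w$ is a probability measure carried by $\{|x|\le R\}$.

**Step 3: $\mu$ vanishes outside the collar.** Put
$$\Theta=P_{2,\theta}-P_2,\qquad \Gamma=\sqrt{F'},\qquad \mathcal E(w)=\|\Gamma hDw\|+\|\sqrt f\,w\|.$$
Since $P$ is symmetric, $\operatorname{Im}\langle(P_\theta-P)u,u\rangle=\operatorname{Im}\rho$. The operator $P_\theta-P$ is supported where $v=e^{\psi_\infty/h}u/N$. By (3) and $m\le S_0$, it follows that $\operatorname{Im}\langle(P_\theta-P)v,v\rangle$ is exponentially small. The terms containing $v_1$ are $O(h^2)$, so $\operatorname{Im}\langle\Theta w,w\rangle=O(h^2)$.

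The coefficients of $L$, and $\nabla f$, vanish on $\operatorname{supp}\mu$. So $Lw\to0$ and $w\nabla f\to0$. With (2) we obtain
$$\|\Gamma hDw\|^2\le\lambda\|\sqrt f\,w\|^2+o(h).$$
Pairing (8) with $fw$ and taking real parts gives
$$2\lambda\|\sqrt f\,w\|^2\le\|\Gamma hDw\|^2+o(h).$$
Hence $\mathcal E(w)=o(h^{1/2})$.

Let $b\in C_c^\infty$ be a real symbol supported over the open set $\mathcal O=\mathcal M\setminus\mathcal C_\delta$. Let $\mathsf B$ be a self-adjoint quantization of $b$ with kernel supported in $\mathcal O\times\mathcal O$. The functions $\Gamma$ and $\sqrt f$ are $\frac12$-Hölder, so by Schur's test their commutators with $\mathsf B$ are $O(h^{1/2})$. Thus $\mathcal E(\mathsf Bw)=O(h^{1/2})$, and
$$|\langle\Theta w,\mathsf Bw\rangle|\le C\,\mathcal E(w)\,\mathcal E(\mathsf Bw)+o(h)=o(h).$$
Now (8) gives $\langle(P_2-\operatorname{Re}\rho)w,\mathsf Bw\rangle=o(h)$. Taking imaginary parts, we get $\int H_{p_2}b\,d\mu=0$.

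So over $\mathcal O$ the measure $\mu$ is flow invariant and carried by $\{p_2=0\}$. By Lemma 5, each point of this set escapes to infinity within $\mathcal O$ in at least one time direction. As $\mu$ has bounded support, it vanishes over $\mathcal O$.

**Step 4: the collar.** Thus $\mu$ is carried by $\{x\in\mathcal C_\delta,\ |\xi|^2=q_2\}$, where $q_2=\tau+|\nabla\psi|^2$. Apply Lemma 3 with $k=\alpha g'(\tau)$ and with $X$ supported in $\mathcal C_{2\delta}$, equal to $\nabla\tau$ near $\mathcal C_\delta$. On $\operatorname{supp}\mu$ the integrand is
$$2\tau''(\xi,\xi)+\nabla\tau\cdot\nabla q_2=|\nabla\tau|^2+O(\delta)+O_\delta(\alpha^2)>0 .$$
This contradiction proves (7), and hence (a). ∎

## 4. Inside the barrier

We turn to (b). Suppose that $\Phi=\varphi$ somewhere on an admissible geodesic $\gamma$. By (a) and lower semicontinuity, the set of such points is closed and does not contain the final endpoint. Let $x_0$ be its last point:
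$$\Phi(x_0)=\varphi(x_0),\qquad\Phi>\varphi\ \text{ on }\gamma\text{ after }x_0.\tag{9}$$
We exclude each possible position of $x_0$. In this section $x_0\notin U$.

Write $\{a,b\}=\{1,2\}$, where $V_b<V_a$ on $\gamma$ just after $x_0$. Let $d_j$ be the distance of the analytic metric $V_jdx^2$ near $x_0$. Fix $x_+\in\gamma$ shortly after $x_0$, and set
$$\phi=\varphi(x_+)-d_b(\cdot,x_+).$$
Near $x_0$ this function is analytic and $|\nabla\phi|^2=V_b$. Since $d\le d_b$, we have $\phi\le\varphi$, with equality on $\gamma$ from $x_0$ to $x_+$.

Likewise $\varphi\le\varphi(x_-)+d_j(x_-,\cdot)$, with equality at $x_0$, for $x_-\in\gamma$ shortly before $x_0$ and the appropriate $j$. Hence $\nabla\varphi(x_0)=\nabla\phi(x_0)$, and $\gamma$ is $C^1$ at $x_0$. This argument applies at every interior point of $\gamma$, so $V_1-V_2$ changes sign at each crossing. Since $V_2<V_1$ near $\partial I$, we have $b=2$ at $x^{(j)}$ for odd $j$, and $b=1$ for even $j$.

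Choose analytic coordinates $x=(t,y)$, centred at $x_0$, in which $2\nabla\phi\cdot\nabla=\partial_t$. Then $\gamma$ continues along the positive $t$-axis. If $x_0$ is on the crest, transversality allows us to arrange that the crest is $\{t=0\}$, and
$$V_a-V_b=t\,(c+O(|x|)),\qquad c>0.\tag{10}$$

**Lemma 6.** *If (9) holds and $x_0\notin U$, then $x_0$ is on the crest, and near $x_0$*
$$\Phi\ge\phi+\tfrac c4t^2-O(|x|^3).\tag{11}$$

*Proof.* If $x_0$ is on the crest, put $\ell=t-M|y|^2$. Otherwise put $\ell=t+T-M|y|^2$ and $c=1$. Let $K=\{\ell\ge0,\ t\le T\}$. For small $T$ and all $M\ge1$, we have $V_a-V_b\ge\frac34c\,\ell$ on $K$. By (9) we can fix $M$ so large that $\Phi>\phi$ on the face $K\cap\{t=T\}$. Take
$$\psi=\phi+g(\ell),\qquad g(0)=0,\qquad g'(\ell)=\frac{c\,\ell}{2\sqrt{1+\ell/\varepsilon}} .$$
As $\varepsilon\to0$, both $g$ and $g'$ tend to $0$ uniformly. So $\Phi\ge\psi$ on $\partial K$ for small $\varepsilon$.

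We check (4) where $\ell>0$; here $o(1)$ refers to $\varepsilon\to0$. Since $2\nabla\phi\cdot\nabla\ell=1$ and $g'\le c\ell/2$,
$$q_b=g'+g'^2|\nabla\ell|^2=(1+o(1))g',\qquad q_a=q_b-(V_a-V_b)<0 .$$
So only $j=b$ matters. We have $g''\ge g'/(2\ell)\ge g'/(4T)$. For small $\varepsilon$ we also have $\psi''\ge-C_0$, where $C_0=1+\sup\|\phi''\|$ does not depend on $T$ or $M$. For $|\xi|^2=q_b$ this gives
$$2\psi''(\xi,\xi)+\nabla\psi\cdot\nabla q_b\ge(\tfrac12+o(1))g''-(2C_0+o(1))g' .$$
This is positive if $T<1/(16C_0)$. By Lemma 4, $\Phi\ge\phi+g(\ell)$ on $K$.

Off the crest we get $\Phi(x_0)\ge\varphi(x_0)+g(T)$, contrary to (9).

On the crest, $g(\ell)=\frac c4\ell^2+O(\ell^3)$ gives (11) where $\ell\ge0$. Where $0\le t<M|y|^2$, (11) follows from $\Phi\ge\phi$. Finally let $t<0$. Along the line from $(t,y)$ to $(0,y)$, the function $\phi$ increases at rate $2V_b$, while Agmon length accumulates at rate $2\sqrt{V_aV_b}\le V_a+V_b$. Since $\varphi\ge\phi$ at $(0,y)$,
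$$(\varphi-\phi)(t,y)\ge\int_t^0(V_b-V_a)(t',y)\,dt'=\tfrac c2t^2-O(|x|^3).\qquad∎$$

## 5. The well

**Lemma 7.** *The point $x_0$ in (9) is not on $\partial U$.*

*Proof.* We first derive the usual form of $\varphi$ near $\partial U$. For $y\in\partial U$, solve $\ddot x=\frac12\nabla V_1(x)$ with $x(0)=y$ and $\dot x(0)=0$. The solution is analytic and even in the time $s$, and
$$x=y+\tfrac14s^2\nabla V_1(y)+O(s^4).$$
So $(s^2,y)$ extends to analytic coordinates on a two-sided collar of $\partial U$. The action $S=\int_0^sV_1(x)\,ds'$ equals $s^3k(s^2,y)$ with $k>0$ analytic. Hence $S=\frac23t^{3/2}$, where $(t,y)$ is again an analytic coordinate system.

We have $|\dot x|^2=V_1=\partial_sS$ and $\partial_s(\dot x\cdot\partial_yx)=\partial_y[V_1(x)]=\partial_s\partial_yS$. Therefore $\nabla S=\dot x$. It follows that
$$t|\nabla t|^2=V_1,\qquad\nabla t\cdot\nabla y=0$$
for $t>0$, and by analyticity throughout the collar. Since $|\nabla S|^2=V$ for small $t>0$, any path from $U$ to $x$ has length at least $S(x)$, with equality only along the curves $y=\text{const}$. Thus $\varphi=\frac23t_+^{3/2}$.

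Suppose $x_0\in\partial U$, and centre the coordinates at $x_0$. Then $\gamma$ is the positive $t$-axis. Put
$$\ell=t+T-M|y|^2,\qquad\tau=t+\varepsilon\ell,\qquad\psi=\tfrac23\tau^{3/2},\qquad K=\{\ell\ge0,\ \tau\ge0,\ t\le T\}.$$
Choose $T$ small, then $M$ large, then $\varepsilon$ small. Where $\ell=0$ we have $\psi=\varphi$, and where $\tau=0$ we have $\psi=0$. On the face $t=T$, (9) gives $\Phi\ge\psi$ as before. So $\Phi\ge\psi$ on $\partial K$.

On $K$ we have $|\ell+2t|\le4T$ and, in the $C^1$ norm,
$$q_1=\tau|\nabla\tau|^2-t|\nabla t|^2=\varepsilon|\nabla t|^2(\ell+2t)+O_M(\varepsilon^2).$$
Also $q_2=q_1+V_1-V_2<0$. For $\xi\perp\nabla\tau$ with $|\xi|^2=q_1$, the expression in (4) is
$$\sqrt\tau\,\big(2\tau''(\xi,\xi)+\nabla\tau\cdot\nabla q_1\big)=\varepsilon\sqrt\tau\,\big(3|\nabla t|^4+O(T)+O_M(\varepsilon)\big)>0,$$
where the $O(T)$ term is uniform in $M$. Lemma 4 gives $\Phi(x_0)\ge\frac23(\varepsilon T)^{3/2}>0$, contrary to (9). ∎

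## 6. The crest

It remains to exclude the case in which $x_0$ is on the crest and (11) holds. For a sequence $f$ of holomorphic vector functions with small parameter $h$, define the *growth rate*
$$\Psi_f(z)=\limsup_{h\to0,\ z'\to z}h\log|f(z')|.$$
It is upper semicontinuous.

We shall rescale to a model problem in $z=(t,y)\in\mathbb C\times\mathbb C^{n-1}$, with a new small parameter $\hbar$. Call an operator $\sum_{|\beta|\le2}c_\beta(z;\hbar)(\hbar\partial)^\beta$ *negligible* if its coefficients are holomorphic on domains exhausting $\mathbb C^n$ and tend to $0$ locally uniformly.

**Proposition 8.** *Let $\mathsf R_0,\dots,\mathsf R_3$ be negligible, and let $Q=\hbar\partial_t+\mathsf R_0$. Let $v,w$ be holomorphic on domains exhausting $\mathbb C^n$, with*
$$Qv=\hbar\,\mathsf R_1w,\qquad(Q-t)w=v+\mathsf R_2v+\mathsf R_3w.\tag{12}$$
*If the growth rate of $(v,w)$ with respect to $\hbar$ is at most $0$ on $\mathbb C\times\{0\}$, then it is negative at the origin.*

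This is proved in §7. The reduction to it uses two lemmas.

**Lemma 9.** *Let $f$ be holomorphic and solve $\sum_{|\beta|\le2}c_\beta(z;h)(h\partial)^\beta f=0$, where the holomorphic square matrices $c_\beta$ converge locally uniformly to $c_\beta^0$. Suppose that $\psi$ is real and smooth, and that $\Psi_f-\psi$ has a finite local maximum at $z_0$. Then*
$$\det\sum c^0_\beta(z_0)\zeta^\beta=0,\qquad\text{where }\zeta=2\partial_z\psi(z_0).$$

*Proof.* Add $|z-z_0|^4$ to $\psi$ to make the maximum strict. Along a subsequence, $|f|e^{-\psi/h}$ attains its maximum over a fixed small ball at points $z_h\to z_0$. The functions $g_h(z)=f(z_h+hz)/|f(z_h)|$ satisfy $|g_h(z)|\le e^{\operatorname{Re}(\zeta\cdot z)+o(1)}$ locally uniformly. By the theorems of Montel and Liouville, a subsequence converges to $e^{\zeta\cdot z}g_0$ with $|g_0|=1$. Passing to the limit in the equation gives $\sum c_\beta^0(z_0)\zeta^\beta g_0=0$. ∎

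**Lemma 10.** *The function $u$ extends holomorphically to a fixed complex neighbourhood of $x_0$. There, in Euclidean coordinates,*
$$\Psi_u(x+i\eta)\le-\varphi(x)+C|\eta|^2 .$$

*Proof.* In $h^{-2}(P-\rho)$, replace $h^{-1}$ by $D_{x'}$, where $x'$ is a new variable. The resulting system annihilates $e^{ix'/h}u(x)$. Its principal symbol is $\operatorname{diag}(|\xi|^2+(V_j-\rho)\xi'^2)$, which is uniformly elliptic near $x_0$. Thus (F3) gives the extension. Since $\Phi\ge\varphi$ and $\varphi$ is Lipschitz, it also gives
$$\Psi_u(x+i\eta)\le-\varphi(x)+C_1|\eta|.$$

By scaling and mollifying $\varphi$, choose a smooth $\varphi_\varepsilon$ with $\varphi-\varepsilon\le\varphi_\varepsilon\le\varphi$ and $|\nabla\varphi_\varepsilon|^2<V$ near $x_0$. Let $\beta=r^2-|x-x_0|^2$, and put
$$\psi=-\varphi_\varepsilon(x)+|\eta|^2/\beta(x)\quad\text{on }K=\{|\eta|\le C_1\beta(x)\}.$$
The function $\psi$ extends continuously to all of $K$, and $\Psi_u\le\psi$ on $\partial K$.

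At an interior point, let $\sigma=|\eta|/\beta\le C_1$ and $\zeta=\nabla_x\psi-i\nabla_\eta\psi$. Recall that $\operatorname{Re}V_j(x+i\eta)=V_j(x)+O(|\eta|^2)$. For $r$ small, independently of $\varepsilon$,
$$\operatorname{Re}(\zeta\cdot\zeta)=|\nabla\varphi_\varepsilon+\sigma^2\nabla\beta|^2-4\sigma^2<V(x)-3\sigma^2\le\operatorname{Re}V_j(x+i\eta).$$
So $\prod_j(V_j-\zeta\cdot\zeta)\ne0$. By Lemma 9, $\Psi_u-\psi$ has no positive maximum on $K$. Let $\varepsilon\to0$. ∎

**Rescaling.** Extend the coordinates of §4 to complex values $z=(t,y)$. Put
$$\phi_a=\phi+\tfrac c2t^2,\qquad f=e^{\phi_a/h}u .$$
By (10), $\nabla\phi_a\cdot\nabla\phi_a=V_a+O(|z|^2)$. By Lemma 10, the inequality $\phi\le\varphi$, and (11), there are $\varepsilon_h\to0$ such that near the origin
$$h\log|f(z)|\le C|z|^2+\varepsilon_h,\qquad h\log|f(x)|\le\tfrac c4t^2+C|x|^3+\varepsilon_h\quad(x\text{ real}).$$
By (9), after passing to a subsequence, there are real points $x_h\to0$ with $h\log|f(x_h)|\to0$. Enlarge $\varepsilon_h$ so that it dominates $|x_h|$, $\big|h\log|f(x_h)|\big|$, $|\rho|$ and $h^{1/2}$. Set
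$$s=\varepsilon_h^{1/3},\qquad\hbar=\frac h{cs^2},\qquad\tilde f(z)=f(sz).$$
Then $\hbar=O(h^{2/3})$. The growth rate $\Psi$ of $\tilde f$ with respect to $\hbar$ satisfies
$$\Psi(0)\ge0,\qquad\Psi(z)\le C|z|^2\ \text{ on }\mathbb C^n,\qquad\Psi(t,y)\le t^2/4\ \text{ on }\mathbb R^n.\tag{13}$$

For the last inequality, we must allow complex points $x'+i\eta$ to approach $(t,y)$. Apply the maximum principle to $\hbar\log|\tilde f(x'+\varsigma\eta/|\eta|)|$ on the half-disc $|\varsigma|<\delta$, $\operatorname{Im}\varsigma>0$. The arc has harmonic measure $O(|\eta|/\delta)$ at $\varsigma=i|\eta|$. This gives $\Psi(t,y)\le t^2/4+O(\delta)$, and we let $\delta\to0$.

Under the rescaling, $h\partial$ becomes $cs\,\hbar\partial$. Therefore
$$\frac1{cs}e^{\phi_a/h}(P_a-\rho)e^{-\phi_a/h}=\frac1{cs}\big(-h^2\Delta+2h\nabla\phi_a\cdot\nabla+h\Delta\phi_a+V_a-\nabla\phi_a\cdot\nabla\phi_a-\rho\big)$$
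becomes $Q=\hbar\partial_t+\mathsf R_0$, with $\mathsf R_0$ negligible. By (10), the system $Pu=\rho u$ becomes
$$Q\tilde f_a=-\frac h{cs}(\omega'+\mathsf R)\tilde f_b,\qquad(Q-t+\mathsf R)\tilde f_b=-\frac h{cs}(\omega+\mathsf R)\tilde f_a.\tag{14}$$
Here each $\mathsf R$ stands for a negligible operator, and $\omega,\omega'$ are constants. The constant $\omega$ is the principal symbol at $(x_0,i\nabla\varphi(x_0))$ of $W^*$ if $b=2$, and of $W$ if $b=1$. Admissibility says exactly that $\omega\ne0$.

**The bound $\Psi(t,0)\le0$ for complex $t$.** Suppose it fails. Then $\Psi(t,0)-\varepsilon|t|^4\ge\varepsilon$ for some $t$ and some $\varepsilon>0$. By (13), for large $k$ the function
$$\Psi-\varepsilon|t|^4-k|y|^2$$
attains a maximum, at least $\varepsilon$, at a point $(t_k,y_k)$. These points are bounded and $y_k\to0$.

The limiting determinant of (14) is $\zeta_t(\zeta_t-t)$. Lemma 9 therefore gives $4\varepsilon t_k\bar t_k^2\in\{0,t_k\}$. Thus $t_k\in\{0,\pm(4\varepsilon)^{-1/2}\}$, so $t_k$ is real and $\varepsilon t_k^4=t_k^2/4$. At a limit point $t_*$, upper semicontinuity gives $\Psi(t_*,0)\ge t_*^2/4+\varepsilon$. This contradicts (13).

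**Conclusion.** By (14), the functions $v=\tilde f_a$ and $w=-\frac{cs}{h\omega}\tilde f_b$ solve a system of the form (12), because $(h/cs)^2=\hbar h/c$. Their growth rate is $\Psi$, because $\hbar\log(s/h)\to0$. Proposition 8 gives $\Psi(0)<0$, contrary to (13).

So no point $x_0$ satisfies (9). This proves Theorem 2(b), given Proposition 8.

## 7. Proof of Proposition 8

Put $\mathcal D=Q/\hbar$. Since $[\mathcal D,t]$ is close to $1$, conjugation by $e^{\mathcal D}$ formally replaces $t$ by about $t+1$, which is invertible near the origin. We build this into a norm using finite sums.

**The norms.** Let $r=1/30$. By hypothesis there is $r'\in(0,r]$ such that, for small $\hbar$,
$$|v|+|w|\le e^{r^2/(8\hbar)}\quad\text{on }\{|t|\le5,\ |y_j|\le3r'\}.\tag{15}$$
Let $\bar m=\lfloor r^2/\hbar\rfloor$. For integers $0\le m\le\bar m$, let $|f|_m$ be the supremum of $|f|$ on
$$\{|t|\le r(1+m/\bar m),\ \ |y_j|\le r'(1+m/\bar m)\}.$$
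Put $|f|_m=0$ for $m<0$, and let $\Lambda=\max(1,r^2/r')$. By Cauchy's inequality,
$$|z_jf|_m\le2r|f|_m,\qquad|\hbar\partial_jf|_{m-1}\le\Lambda|f|_m,\qquad|Qf|_{m-2}\le(r+o(1))|f|_m.\tag{16}$$
For $0\le\sigma\le1$ define
$$\|f\|_{m,\sigma}=\sum_{k\ge0}\frac{\sigma^k}{k!}\,|\mathcal D^kf|_{m-2k}.$$
This is nondecreasing in $m$. All $o(1)$ terms in this section are uniform in $m\le\bar m$, $\sigma$ and $f$.

**Step 1: commutators.** For an operator $Y$, put $Y_k=\sum_{i+l=k-1}\mathcal D^iY\mathcal D^l$. Thus $[\mathcal D^k,X]=Y_k$ when $Y=[\mathcal D,X]$. Suppose that $\|Yf\|_{p-2,\sigma}\le\delta\|f\|_{p,\sigma}$ for all $p\le m$, all $\sigma$ and all $f$. Then
$$\sum_k\frac{\sigma^k}{k!}|Y_kf|_{m-2k}\le\delta\|f\|_{m,\sigma}.\tag{17}$$
Indeed, $\frac{\sigma^{i+l+1}}{(i+l+1)!}=\int_0^\sigma\frac{\varsigma^i(\sigma-\varsigma)^l}{i!\,l!}\,d\varsigma$. So the left side of (17) is at most
$$\int_0^\sigma\sum_l\frac{(\sigma-\varsigma)^l}{l!}\|Y\mathcal D^lf\|_{m-2l-2,\varsigma}\,d\varsigma\le\delta\int_0^\sigma\sum_l\frac{(\sigma-\varsigma)^l}{l!}\|\mathcal D^lf\|_{m-2l,\varsigma}\,d\varsigma .$$
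By the binomial theorem the last integrand equals $\|f\|_{m,\sigma}$.

**Step 2: negligible operators are small.** We claim that, for small $\hbar$ and all $m\le\bar m$,
$$\|z_jf\|_{m,\sigma}\le3\Lambda\|f\|_{m,\sigma},\qquad\|\hbar\partial_jf\|_{m-1,\sigma}\le3\Lambda\|f\|_{m,\sigma},\tag{18}$$
and that, for negligible $\mathsf R$ of order $d$,
$$\|\mathsf Rf\|_{m-d,\sigma}\le o(1)\|f\|_{m,\sigma}.\tag{19}$$

First, (18) up to index $m$ implies (19) up to index $m$. To see this, expand the coefficients of $\mathsf R$ in Taylor series at $0$, and use that they are $o(1)$ on the polydisc of radius $6\Lambda$.

We prove (18) by induction; it is trivial for $m<0$. Assume it, and hence (19), for all indices below $m$.

- The commutator $[\mathcal D,z_j]$ is $0$ or $1$ plus a negligible operator of order $1$. So (17) applies to it at index $m$, with $\delta=2$. With (16), this gives $\|z_jf\|_{m,\sigma}\le(2r+2)\|f\|_{m,\sigma}$.
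- The commutator $[\mathcal D,\hbar\partial_j]$ is negligible of order $2$. So (17) applies to it at index $m-1$, with $\delta=1$. With (16), this gives $\|\hbar\partial_jf\|_{m-1,\sigma}\le(\Lambda+1)\|f\|_{m,\sigma}$.

This proves the claim.

**Step 3: a contraction.** Now take $\sigma=1$ and drop it from the notation. With the negligible operator $Y=[\mathcal D,t]-1$, we have
$$k\mathcal D^{k-1}f=\mathcal D^k(tf)-t\mathcal D^kf-Y_kf .$$
Take the norm $|\cdot|_{m-2k}$, divide by $k!$ and sum. By (16), (17) and (19),
$$\|f\|_{m-2}\le\|tf\|_m+(2r+o(1))\|f\|_m.\tag{20}$$
Since $Q$ commutes with $\mathcal D$, (16) also gives $\|Qf\|_{m-2}\le(r+o(1))\|f\|_m$.

Let $Z_m=\|v\|_m+\|w\|_m$. The second equation of (12), together with (16), gives $|v|_{m-2}\le(3r+o(1))Z_m$. The first equation says that $\mathcal Dv=\mathsf R_1w$, so
$$\|v\|_{m-2}\le|v|_{m-2}+\|\mathcal Dv\|_{m-4}\le(3r+o(1))Z_m .$$
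The second equation now gives $\|tw\|_{m-2}\le(4r+o(1))Z_m$. By (20), $\|w\|_{m-4}\le(6r+o(1))Z_m$. Therefore
$$Z_{m-4}\le(9r+o(1))Z_m\le e^{-1}Z_m,\qquad\text{and so}\qquad Z_0\le e^{-\lfloor\bar m/4\rfloor}Z_{\bar m}.\tag{21}$$

**Step 4: the top norm.** Let $1\le k\le\bar m$. Shrink the polydisc in (15) to $\{|t|\le1,\ |y_j|\le2r'\}$ in $k$ equal steps. At each step, $\partial_t$ costs a factor $k/4$ in the supremum norm, and each $\hbar\partial_j$ costs at most $\Lambda$. So $\mathcal D$ costs at most $a_k=k/4+o(1)/\hbar$. Moreover,
$$\frac{a_k^k}{k!}\le2^{-k}e^{2a_k}=\Big(\frac{\sqrt e}2\Big)^ke^{o(1)/\hbar}.$$
Summing over $k$ gives $Z_{\bar m}\le e^{(r^2/8+o(1))/\hbar}$. By (21),
$$|v|_0+|w|_0=Z_0\le e^{-(r^2/8-o(1))/\hbar}.$$
This proves Proposition 8, and completes the proofs of Theorems 2 and 1. ∎

## References

[A] S. Ashida, *Molecular predissociation resonances below an energy level crossing*, arXiv:1707.07963.

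[B] N. Burq, *Semi-classical estimates for the resolvent in nontrapping geometries*, Int. Math. Res. Not. (2002), 221–241.

[DM] M. Dalla Venezia, A. Martinez, *Widths of highly excited shape resonances*, arXiv:1603.06791.

[GM] A. Grigis, A. Martinez, *Resonance widths for the molecular predissociation*, Anal. PDE 7 (2014), 1027–1055.

[HM] B. Helffer, A. Martinez, *Comparaison entre les diverses notions de résonances*, Helv. Phys. Acta 60 (1987), 992–1003.

[HS] B. Helffer, J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France 24–25 (1986).

[Hu] W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986), 339–358.

[K] M. Klein, *On the mathematical theory of predissociation*, Ann. Physics 178 (1987), 48–73.

[M] A. Martinez, *Estimations de l'effet tunnel pour le double puits. II: états hautement excités*, Bull. Soc. Math. France 116 (1988), 199–229.

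[MN] C. B. Morrey, L. Nirenberg, *On the analyticity of the solutions of linear elliptic systems of partial differential equations*, Comm. Pure Appl. Math. 10 (1957), 271–290.

[MS] A. Martinez, V. Sordoni, *Widths of highly excited resonances in multidimensional molecular predissociation*, J. Math. Soc. Japan 72 (2020), 687–730; arXiv:1806.07142.

[N] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959), 572–615.

[TW] J. A. Toth, X. Wu, *Reverse Agmon estimates in forbidden regions*, arXiv:1804.06380.

[Z] M. Zworski, *Semiclassical Analysis*, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
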